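# A diagonal proof of the complexity of modal team logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück proved that satisfiability and validity of modal team logic are TOWER(poly)-complete, and determined their exact complexity at every fixed modal depth. We give a short, self-contained proof of the full theorem. The main observation is that the team diamond, applied to a dependence statement, performs Cantor's diagonal argument. One formula therefore forces a team to contain all Boolean functions on a given domain. Iterating this gives a tower-sized set over which second-order logic translates directly into modal team logic.

## 1. The theorem and what is new

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class ATIME-ALT$(\exp_k,\mathrm{poly})$ consists of the problems decided by an alternating Turing machine [3] in time $\exp_k(\pi(n))$ with at most $\pi(n)$ alternations, for some polynomial $\pi$. The class TOWER(poly) consists of those decided deterministically in time $\exp_{\pi(n)}(1)$. Write MTL for modal team logic and $\mathrm{MTL}_k$ for its formulas of modal depth at most $k$.

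**Theorem** (Lück [9, Theorem 8.1]). *Under logspace reductions:*

1. *For every $k\ge0$, satisfiability and validity of $\mathrm{MTL}_k$ are complete for* ATIME-ALT$(\exp_{k+1},\mathrm{poly})$.
2. *Satisfiability and validity of* MTL *are complete for* TOWER(poly).

**Previous work.** The case $k=0$ is due to Hannula, Kontinen, Virtema and Vollmer [7]. Lück's proof is the only proof of the general theorem that I know. Related lower bounds are known for modal logics with propositional quantifiers on trees [2] and for higher-order Boolean formulas [4]. None of these results is used below.

**What is new.** The contribution is a simpler proof of the lower bounds, which occupy Sections 5–8 of [9].

| Task | In [9] | Here |
|---|---|---|
| Compare worlds | Mutually recursive bisimilarity formulas, with markers preserved along edges | A nested dependence statement, without markers |
| Force a large model | Staircases of canonical teams with offsets | One diagonal formula |
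| Order the domain | A second mutual recursion defining a lexicographic order | The order is guessed |
| Encode computations | Grids, pre-tableaus and copied tableaus inside MTL | A six-clause translation of second-order logic, then the textbook encoding |
| Depth zero | Imported from [7] | Covered by the same proof |

The central new step is Lemma 1, especially part (c). Its base case is the formula "max" of [7].

Several ingredients are borrowed:

- Representing large objects by nested address–bit pairs goes back to Stockmeyer [12]; see also [2].
- Expressing dependence by an implication is due to Abramsky and Väänänen [1].
- Quantifying by shrinking a marked subteam is taken from [9].
- Section 5 is the tableau method of Fagin [5], with runs cut at alternations as in [7, 9, 10].
- The upper bound follows the route of [9], using bisimulation invariance [8] and alternating model checking [11].

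All of these steps are proved here.

## 2. Modal team logic

*Classical* formulas $\alpha$ are built from propositions and $\top$ with $\neg,\wedge,\vee,\Box,\Diamond$. MTL has the grammar
$$\varphi::=\alpha\mid{\sim}\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Box\varphi\mid\Diamond\varphi .$$

A *team* in a Kripke structure $(W,R,V)$ is a set $T\subseteq W$. Write $Rw$ for the set of successors of $w$, and $RT=\bigcup_{w\in T}Rw$. A *successor team* of $T$ is a subset of $RT$ that meets $Rw$ for every $w\in T$. The semantics is:

- $T\models\alpha$ iff every world of $T$ satisfies $\alpha$ in the usual sense.
- $\sim$ and $\wedge$ are Boolean negation and conjunction.
- $T\models\varphi\vee\psi$ iff $T=S\cup S'$ for some $S\models\varphi$ and $S'\models\psi$.
- $T\models\Box\varphi$ iff $RT\models\varphi$.
- $T\models\Diamond\varphi$ iff some successor team of $T$ satisfies $\varphi$.

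On classical formulas the later clauses agree with the first. A formula is *satisfiable* if it holds in some team of some structure, and *valid* if it holds in all of them.

Let $T_\alpha=\{w\in T:w\models\alpha\}$, and let $p(w)\in\{0,1\}$ be the value of the proposition $p$ at $w$. We use five abbreviations, the last from Galliani [6].

| Formula | Definition | Meaning in $T$ |
|---|---|---|
| $\mathsf{NE}$ | ${\sim}\neg\top$ | $T\neq\emptyset$ |
| $?p$ | ${\sim}({\sim}p\wedge{\sim}\neg p)$ | $p$ is constant on $T$ |
| $\varphi\Rightarrow\psi$ | ${\sim}(\top\vee(\varphi\wedge{\sim}\psi))$ | every subteam satisfying $\varphi$ satisfies $\psi$ |
| $\mathsf{each}\,\varphi$ | $\mathsf{NE}\Rightarrow(\top\vee(\mathsf{NE}\wedge\varphi))$ | $\{w\}\models\varphi$ for every $w\in T$ |
| $\alpha\hookrightarrow\varphi$ | $\neg\alpha\vee(\alpha\wedge\varphi)$ | $T_\alpha\models\varphi$ |

Literally, $\mathsf{each}\,\varphi$ says that every nonempty subteam has a nonempty subteam satisfying $\varphi$. This holds exactly when all singleton subteams satisfy $\varphi$. No abbreviation duplicates $\varphi$ or $\psi$.

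We will absorb polynomial overheads in running time using $\exp_{k+1}(x)^c\le\exp_{k+1}(cx)$ for integers $c,x\ge1$. This follows by induction on $k$, since $cy\le y^c$ for $y\ge2$.

## 3. Forcing a tower-sized domain

Fix $n\ge1$ and put
$$U_0=\{0,1\}^n,\qquad U_{i+1}=\{\text{all functions }U_i\times U_i\to\{0,1\}\}.$$
Then $|U_i|\ge\exp_{i+1}(n)$.

We use propositions $p_1,p_2$ and $a_{j,l}$ for $j\in\{1,2\}$ and $1\le l\le n$. In any Kripke structure, define partial *coding maps* $c_i=(c_i^1,c_i^2)$ from worlds to $U_i\times U_i$ as follows.

- $c_0^j(w)=(a_{j,1}(w),\dots,a_{j,n}(w))$.
- $c_{i+1}(w)=(f_1,f_2)$ if $c_i$ is defined throughout $Rw$ and, for $j=1,2$,
$$\{(c_i(v),p_j(v)):v\in Rw\}\ \text{ is the graph of } f_j\in U_{i+1}.\tag{1}$$

Thus the successors of $w$ list two complete truth tables. A team is *$i$-coded* if $c_i$ is defined on all its worlds.

Every pair in $U_i\times U_i$ is the code of the root of a finite tree whose leaves all have depth $i$. This is clear for $i=0$. For a pair $(f_1,f_2)$ at the next level, attach to a new root one tree with code $d$ for each $d\in U_i\times U_i$, and set $p_j=f_j(d)$ at the root of that subtree. Setting these two bits does not change the subtree's code.

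For nonempty $J\subseteq\{1,2\}$, define the following formulas. An omitted superscript means $J=\{1,2\}$, and a superscript $j$ means $J=\{j\}$.

$$\mathsf{dep}_i^J=\ \mathsf{same}_i\Rightarrow\bigwedge_{j\in J}?p_j$$

$$\begin{aligned}
\mathsf{same}_0^J&=\bigwedge_{j\in J,\ l\le n}?a_{j,l},&\qquad
\mathsf{same}_{i+1}^J&=\Box\,\mathsf{dep}_i^J,\\
\mathsf{full}_0&={\sim}\bigvee_{j\le2,\ l\le n}?a_{j,l},&
\mathsf{full}_{i+1}&={\sim}\bigl(\Diamond\mathsf{dep}_i^1\vee\Diamond\mathsf{dep}_i^2\bigr),\\
\mathsf{coded}_0&=\top,&
\mathsf{coded}_{i+1}&=\mathsf{each}\ \Box(\mathsf{coded}_i\wedge\mathsf{dep}_i\wedge\mathsf{full}_i).
\end{aligned}$$

Each formula with subscript $i$ has modal depth at most $i$. The recursions for $\mathsf{same}$ and $\mathsf{coded}$ each call themselves exactly once, and $\mathsf{full}$ does not call itself. The formulas therefore have size polynomial in $n+i$. They can be printed with a fixed number of counters, hence in logarithmic space when $n$ and $i$ are given in unary.

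**Lemma 1.** *For every $i$-coded team $T$:*

*(a) $T\models\mathsf{same}_i^J$ iff $c_i^j$ is constant on $T$ for each $j\in J$.*

*(b) $T\models\mathsf{dep}_i^J$ iff for each $j\in J$ there is $g\in U_{i+1}$ with $p_j=g\circ c_i$ on $T$.*

*(c) $T\models\mathsf{full}_i$ iff $c_i[T]=U_i\times U_i$.*

*Moreover, for every team $T$:*

*(d) $T\models\mathsf{coded}_i$ iff $T$ is $i$-coded.*

**Proof.** *(a) and (b).* We use induction on $i$. Part (a) is immediate at level $0$.

Given (a) at level $i$, the formula $\mathsf{dep}_i^J$ says that worlds of $T$ with the same code agree on $p_j$ for each $j\in J$. Equivalently, $p_j$ is a function of $c_i$ on $T$. Extending that function arbitrarily to $U_i\times U_i$ gives (b).

Now let $T$ be $(i+1)$-coded, so that $RT$ is $i$-coded. By (b) and (1), $T\models\Box\mathsf{dep}_i^J$ iff, for each $j\in J$, the graphs of all the functions $c_{i+1}^j(w)$ with $w\in T$ lie in the graph of one function $g$. These functions are total, so this means that they all equal $g$. This is (a) at level $i+1$.

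*(c).* We use an elementary fact:

> A map $c:T\to A_1\times\dots\times A_m$ fails to be onto iff $T=T_1\cup\dots\cup T_m$, where the $j$-th coordinate of $c$ omits some value of $A_j$ on $T_j$.

Indeed, if $c$ omits $(h_1,\dots,h_m)$, let $T_j$ consist of the worlds whose $j$-th coordinate differs from $h_j$. Conversely, if coordinate $j$ omits $h_j$ on $T_j$ for every $j$, then $c$ omits $(h_1,\dots,h_m)$.

At level $0$, apply this fact to the $2n$ bits: $?a_{j,l}$ says that $a_{j,l}$ omits a value.

At level $i+1$, apply it to the two coordinates of $c_{i+1}$. It remains to show, for every $(i+1)$-coded team $S$, that $\Diamond\mathsf{dep}_i^j$ says that $c_{i+1}^j$ omits a value on $S$. This is the diagonal argument. With $g$ ranging over $U_{i+1}$,

$$\begin{aligned}
S\models\Diamond\mathsf{dep}_i^j
&\iff\exists g\ \forall w\in S\ \exists v\in Rw:\ p_j(v)=g(c_i(v))\\
&\iff\exists g\ \forall w\in S:\ c_{i+1}^j(w)\text{ agrees with }g\text{ at some argument}\\
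&\iff\exists g\ \forall w\in S:\ c_{i+1}^j(w)\ne1-g\\
&\iff c_{i+1}^j[S]\ne U_{i+1}.
\end{aligned}$$

The first equivalence uses (b); from right to left, take all the witnesses $v$ as the successor team. The second uses (1).

*(d).* Every team is $0$-coded. By induction and parts (b) and (c), $\mathsf{coded}_{i+1}$ says three things about each $w\in T$: the team $Rw$ is $i$-coded, both $p_1$ and $p_2$ are functions of $c_i$ on it, and it realizes every code. Together these say exactly that $c_{i+1}(w)$ is defined. ∎

## 4. Translating second-order logic

Consider second-order logic over a pure set, with individual variables $x,y,\dots$ and binary relation variables $X,Y,\dots$. Formulas are built from $x=y$ and $X(x,y)$ with $\neg,\wedge,\exists x,\exists X$. The other connectives and $\forall$ are abbreviations. We require that no variable is quantified again within its own scope.

**Lemma 2.** *Given such a sentence $\sigma$, and $n\ge1$ and $k\ge0$ in unary, one can compute in logarithmic space $\mathrm{MTL}_k$-formulas $\rho$ and $\sigma^*$ such that*
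$$U_k\models\sigma\iff\rho\wedge\sigma^*\text{ is satisfiable}\iff{\sim}(\rho\wedge{\sim}\sigma^*)\text{ is valid}.$$

**Proof.** For each variable $\xi$ of $\sigma$, take a fresh proposition $q_\xi$, and write $T_\xi$ for $T_{q_\xi}$. A team $T$ *represents* a partial assignment $s$ over $U_k$ if $T$ is $k$-coded, the teams $T_\xi$ are pairwise disjoint, and

$$c_k[T_\xi]=\begin{cases}
s(\xi)&\text{if $\xi$ is an assigned relation variable,}\\
\{(s(\xi),s(\xi))\}&\text{if $\xi$ is an assigned individual variable,}\\
U_k\times U_k&\text{if $\xi$ is unassigned.}
\end{cases}$$

By Lemma 1, the teams representing the empty assignment are exactly the models of
$$\rho=\mathsf{coded}_k\wedge\bigwedge_{\xi\ne\xi'}\neg(q_\xi\wedge q_{\xi'})\wedge\bigwedge_\xi(q_\xi\hookrightarrow\mathsf{full}_k).$$
Such a team exists. For every variable $\xi$ and every $d\in U_k\times U_k$, take a separate tree with code $d$, and make $q_\xi$ the only marker true at its root. The roots of this forest form the required team.

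Let $\mathsf{eq}$ be $\bigwedge_l(a_{1,l}\leftrightarrow a_{2,l})$ if $k=0$, and $\Box(p_1\leftrightarrow p_2)$ otherwise. A world on which $c_k$ is defined satisfies this classical formula iff the two coordinates of its code are equal. Define

$$\begin{aligned}
(\neg\theta)^*&={\sim}\theta^*,\\
(\theta\wedge\eta)^*&=\theta^*\wedge\eta^*,\\
(\exists X\,\theta)^*&=q_X\vee\theta^*,\\
(\exists x\,\theta)^*&=q_x\vee\bigl((q_x\hookrightarrow(\mathsf{NE}\wedge\mathsf{same}_k\wedge\mathsf{eq}))\wedge\theta^*\bigr),\\
(x=y)^*&=(q_x\vee q_y)\hookrightarrow\mathsf{same}_k,\\
X(x,y)^*&=q_X\vee\bigl((q_X\hookrightarrow\mathsf{NE})\wedge((q_X\vee q_x)\hookrightarrow\mathsf{same}_k^1)\wedge((q_X\vee q_y)\hookrightarrow\mathsf{same}_k^2)\bigr).
\end{aligned}$$

This local replacement is computable in logarithmic space and gives modal depth at most $k$.

Suppose that $T$ represents $s$, and that $s$ assigns all free variables of a subformula $\theta$ of $\sigma$ and none of its bound variables. We show by induction on $\theta$ that
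$$T\models\theta^*\iff (U_k,s)\models\theta.$$

The Boolean cases are immediate. For the others, observe that $T\models q_\xi\vee\psi$ iff $\psi$ holds in some team $T'$ obtained from $T$ by deleting a subset of $T_\xi$. By disjointness, this deletion leaves every other $T_{\xi'}$ unchanged.

- **$\exists X$.** Each such $T'$ represents $s[X\mapsto c_k[T'_X]]$. Every binary relation arises in this way, because $c_k[T_X]=U_k\times U_k$. Apply the induction hypothesis to $T'$.
- **$\exists x$.** The extra conjunct says that $c_k[T'_x]=\{(u,u)\}$ for some $u$, that is, that $T'$ represents $s[x\mapsto u]$. Every $u\in U_k$ arises. Again apply the induction hypothesis.
- **$x=y$.** The translation says that $(s(x),s(x))=(s(y),s(y))$.
- **$X(x,y)$.** The translation says that, on some nonempty subset of $T_X$, every code has first coordinate $s(x)$ and second coordinate $s(y)$. This holds iff $(s(x),s(y))\in s(X)$.

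Thus $\rho$ has a model, and in every model of $\rho$ the formula $\sigma^*$ holds iff $U_k\models\sigma$. Both equivalences follow. ∎

## 5. The lower bounds

What remains is a standard encoding that involves no team semantics.

Fix an alternating machine $M$ with state set $Q$ and tape alphabet $\Gamma$. Each state is existential, universal, accepting or rejecting, and the last two kinds halt. We may assume that $M$ has a single one-way infinite tape, moves its head at every step, and never moves off the left end. This costs a polynomial overhead in time and no extra alternations.

**Lemma 3.** *Given a word $z$ and a number $r$ in unary, one can compute in logarithmic space a second-order sentence $\sigma$ with the following property. If all computation paths of $M$ on $z$ have at most $t$ steps and at most $r$ alternations, then for every finite set $U$ with $|U|>\max(t,|z|)$,*
$$U\models\sigma\iff M\text{ accepts }z.$$

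**Proof.** The sentence first guesses a linear order $<$. This identifies $U$ with $\{0,\dots,N-1\}$ and makes zero and successor first-order definable. Every configuration reachable on input $z$ can be written as a word of length $N$ over $\Sigma=\Gamma\cup(Q\times\Gamma)$, with exactly one letter in $Q\times\Gamma$.

A *table* is a tuple $\mathbf X=(X_a)_{a\in\Sigma}$ of binary relations partitioning $U\times U$. Its row $\mathbf X[u]$ is the word whose letter at position $y$ is the $a$ with $X_a(u,y)$.

For $K\in\{\exists,\forall\}$, a *$K$-phase* is a computation path whose last configuration is not of kind $K$, while all earlier ones are. A phase may have zero steps. The following conditions are first-order.

- $\mathrm{Init}(\mathbf X,u)$: $\mathbf X$ is a table and $\mathbf X[u]$ is the initial configuration. To say this, name the first $\max(1,|z|)$ positions, prescribe their letters, and require blanks elsewhere.
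- $\mathrm{Acc}(\mathbf X,u)$: the row $\mathbf X[u]$ contains an accepting state.
- $\mathrm{Step}(\mathbf Y,i)$: for some transition $(q,a)\to(q',a',e)$ with $e=\pm1$, some $b\in\Gamma$ and some $y$, positions $y$ and $y+e$ hold $(q,a)$ and $b$ in row $i$, and hold $a'$ and $(q',b)$ in row $i+1$. The two rows agree elsewhere.
- $\mathrm{Phase}_K(\mathbf X,u,\mathbf Y,v)$: $\mathbf Y$ is a table, $\mathbf Y[0]=\mathbf X[u]$, and $\mathbf Y[v]$ contains no state of kind $K$. For every $i<v$, the row $\mathbf Y[i]$ contains a state of kind $K$, and $\mathrm{Step}(\mathbf Y,i)$ holds.

Only Init depends on $z$; the other formulas are fixed.

If $\mathbf X[u]$ is a reachable configuration, every phase from it fits into a table. Hence the rows $\mathbf Y[v]$ with $\mathrm{Phase}_K(\mathbf X,u,\mathbf Y,v)$ are exactly the endpoints of the $K$-phases from $\mathbf X[u]$.

Let $Z_0,\dots,Z_{r+2}$ be disjoint tuples of fresh variables, each of the form $(\mathbf X,u)$. Put $\theta_{r+2}=\mathrm{Acc}(Z_{r+2})$, and for $i<r+2$ put

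$$\theta_i=\begin{cases}
\exists Z_{i+1}\,(\mathrm{Phase}_\exists(Z_i,Z_{i+1})\wedge\theta_{i+1})&\text{if $i$ is even,}\\
\forall Z_{i+1}\,(\mathrm{Phase}_\forall(Z_i,Z_{i+1})\to\theta_{i+1})&\text{if $i$ is odd.}
\end{cases}$$

The sentence
$$\sigma=\exists{<}\ \exists Z_0\,\bigl(\text{$<$ is a linear order}\wedge\mathrm{Init}(Z_0)\wedge\theta_0\bigr)$$
can be printed in logarithmic space, with no variable quantified again in its own scope.

Call a reachable configuration $C$ *good* if $M$ accepts from it. By the definition of alternating acceptance, $C$ is good iff some $\exists$-phase from $C$ ends in a good configuration. Likewise, $C$ is good iff every $\forall$-phase from $C$ does. (If $C$ is not of kind $K$, its only $K$-phase ends at $C$ itself.)

After $r+2$ phases of alternating kinds, the machine has halted. Otherwise every phase but the first would end with an alternation, giving $r+1$ alternations. Downward induction on $i$ now shows that, if $Z_i$ describes a configuration reached after the first $i$ phases, then $\theta_i$ holds iff that configuration is good. The case $i=0$ proves the lemma. ∎

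**Hardness in part 1.** Fix $k\ge0$. Let $M$ run in time $\exp_{k+1}(\pi(|z|))$ with at most $\pi(|z|)$ alternations. Apply Lemma 3 with $r=\pi(|z|)$, and then Lemma 2 with $n=\pi(|z|)+|z|+1$. The size $|U_k|\ge\exp_{k+1}(n)$ exceeds both the running time and $|z|$. So $M$ accepts $z$ iff $U_k\models\sigma$, and we obtain logspace reductions to both satisfiability and validity of $\mathrm{MTL}_k$.

**Hardness in part 2.** Let $M$ be deterministic with running time $\exp_{\pi(|z|)}(1)$, and regard its nonhalting states as existential. The same argument applies with $r=0$, $k=\pi(|z|)$ and $n=|z|+1$. ∎

## 6. The upper bounds

Let $\varphi$ have length $\ell$, modal depth $k$ and set of propositions $\Phi$. Define sets of *types* by
$$\Delta_0=\mathcal P(\Phi),\qquad\Delta_{i+1}=\mathcal P(\Phi)\times\mathcal P(\Delta_i).$$
The type $\tau_0(w)$ of a world is the set of propositions of $\Phi$ true at $w$, and $\tau_{i+1}(w)=(\tau_0(w),\tau_i[Rw])$.

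**Lemma 4.** *If teams $T,T'$, possibly in different structures, satisfy $\tau_i[T]=\tau_i[T']$, then they satisfy the same $\mathrm{MTL}_i$-formulas over $\Phi$.*

**Proof.** The type $\tau_i(w)$ determines the truth at $w$ of each classical formula of depth at most $i$, by induction on that formula. This settles classical formulas. For the others we again use induction on the formula. The cases $\sim$ and $\wedge$ are immediate. By symmetry, it suffices in the remaining cases to transfer truth from $T$ to $T'$.

For $\vee$, a split $T=S_1\cup S_2$ gives the split of $T'$ into $S'_j=\{w\in T':\tau_i(w)\in\tau_i[S_j]\}$ for $j=1,2$. We have $\tau_i[S'_j]=\tau_i[S_j]$.

For $\Box$, the set $\tau_{i-1}[RT]$ is the union of the second components of the types in $\tau_i[T]$. It therefore equals $\tau_{i-1}[R'T']$.

For $\Diamond$, let $S$ be a successor team of $T$, and put $S'=\{v\in R'T':\tau_{i-1}(v)\in\tau_{i-1}[S]\}$. By the previous case, $\tau_{i-1}[S']=\tau_{i-1}[S]$. Each $w'\in T'$ has the same type as some $w\in T$. Since $w$ has a successor in $S$, the world $w'$ has one in $S'$. So $S'$ is a successor team of $T'$. ∎

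Make the disjoint union of $\Delta_0,\dots,\Delta_k$ into a Kripke structure. A world $P\in\Delta_0$ has valuation $P$ and no successors. A world $(P,S)\in\Delta_{i+1}$ has valuation $P$ and successor set $S$. By induction, $\tau_i(d)=d$ for every $d\in\Delta_i$. By Lemma 4, $\varphi$ is satisfiable iff some $T\subseteq\Delta_k$ satisfies it, and valid iff all such $T$ do.

To bound the size, let $m=|\Phi|$. Since $|\Delta_i|\ge2^m\ge m+1$,
$$2|\Delta_0|=2^{m+1},\qquad 2|\Delta_{i+1}|=2^{m+1+|\Delta_i|}\le2^{2|\Delta_i|}.$$
Hence $2|\Delta_i|\le\exp_{i+1}(\ell+1)$.

An alternating machine builds this structure and chooses $T\subseteq\Delta_k$, existentially for satisfiability and universally for validity. It then evaluates $\varphi$ from the top down:

- At $\wedge$, it chooses a conjunct universally.
- At $\vee$, it guesses a split and chooses a side universally.
- At $\Box$, it computes the image of the team.
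- At $\Diamond$, it guesses a successor team.
- At $\sim$, it swaps existential with universal choices, and acceptance with rejection.
- At a classical formula, it evaluates deterministically.

Each computation follows one branch of the syntax tree, so it makes $O(\ell)$ alternations. Its time is polynomial in $\ell$ and the size of the structure, hence at most $\exp_{k+1}(O(\ell))$. This gives membership in part 1.

For part 2, we have $k\le\ell$, and deterministic simulation costs one more exponential. The total time is at most $\exp_{\ell+2}(O(\ell))\le\exp_{O(\ell)}(1)$, because $x\le\exp_x(1)$. This completes the proof of the theorem. ∎

## 7. A by-product

In *strict* semantics, the two parts of a split must be disjoint, and a successor team must have the form $\{f(w):w\in T\}$ with $f(w)\in Rw$. Lück [9, Section 9] extends the lower bounds separately to strict semantics and to reflexive transitive frames. His conclusion asks whether they survive both changes at once. Our construction shows that they do for the full language. (His separate result on strict semantics also covers the $\Diamond$-free fragment, which we do not treat.)

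**Corollary.** *All the lower bounds of the theorem hold over any class of frames containing the finite partial orders, under both the semantics of Section 2 and strict semantics.*

**Proof.** Take fresh propositions $h_0,\dots,h_{k-1}$, and let $R_i=\{(w,v)\in R:v\models h_i\}$. The team modalities of $R_i$ are expressed by $\Box(h_i\hookrightarrow\psi)$ and $\Diamond(h_i\wedge\psi)$. Use $R_i$ and these modalities in the step from level $i$ to level $i+1$ in Section 3, and use $R_{k-1}$ in $\mathsf{eq}$ when $k>0$. The proofs of Lemmas 1 and 2 are unchanged, since they never require different levels to use the same relation.

In the forest satisfying $\rho$, make $h_i$ true exactly at the nodes of height $i$, and take the reflexive transitive closure of the edges. The $R_i$-successors of a node of height $i+1$ are still exactly its children. So $\rho$ has a model on a finite partial order, and Lemma 2 holds over the given frame class.

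For strict semantics, call a formula *downward closed* if its truth passes to subteams. A split can be made disjoint if one disjunct is downward closed. A successor team satisfying a downward closed formula can be thinned to a strict one.

In our formulas, every $\Diamond$ is applied to some $h_i\wedge\mathsf{dep}_i^j$, which is downward closed by the meaning of $\Rightarrow$. Every $\vee$ has a disjunct that is classical, of the form $?a_{j,l}$, or of the form $\Diamond(h_i\wedge\mathsf{dep}_i^j)$, if we bracket the disjunction in $\mathsf{full}_0$ to the right. All these disjuncts are downward closed. For the last kind, intersect the witnessing successor team with the image of the subteam. By induction on subformulas, the two semantics agree on every formula produced by the reduction. ∎
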